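\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
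\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quantum waveguides in critical magnetic fields]{Universality of Quantum Waveguides\\ in Critical Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum waveguides of width $\eps$ in magnetic fields of order $\eps^{-2}$, for which the magnetic length is comparable to the width. For regular waveguides, whose lowest transversal band has a non-degenerate minimum, we derive an effective Hamiltonian with a norm-resolvent error bound. It is an elliptic system with a matrix-valued mass. Our main result is the converse. Up to a positive factor, every self-adjoint second-order system with positive principal symbol, on every Hermitian vector bundle over a closed manifold, is the thin limit of scalar Dirichlet Laplacians on Euclidean domains in a uniform magnetic field. Systems on the real line are limits of tubes in $\RR^3$.
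\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which Hamiltonians can be produced by confining a spinless charged particle to a thin waveguide. The waveguide $\cT^\eps$ is swept out by cross-sections of diameter of order $\eps$ along a submanifold $B$ of a Euclidean space. Its Hamiltonian $H_\eps$ is the Laplacian with magnetic field $\eps^{-\sigma}\cB$, with Dirichlet conditions if there is a boundary. For small $\eps$ one wants to replace $H_\eps$ by an effective Hamiltonian on $B$. If $\sigma<2$, the field disappears from the leading transversal problem once the cross-section is scaled to unit size. We treat the \emph{critical} value $\sigma=2$, where it does not.

Confinement as a way of quantising constrained systems goes back to Jensen and Koppe \cite{JK} and da Costa \cite{dC}; see \cite{WT,HLT15} for the general theory. Fields of order one were studied by Grushin \cite{Gru} for closed tubes and by Krej\v{c}i\v{r}\'ik, Raymond and Tu\v{s}ek \cite{KRT} for layers. Krej\v{c}i\v{r}\'ik and Raymond \cite{KR} treated strips and tubes for $\sigma\le1$ and left stronger fields aside. (They reserve the word critical for $\sigma=1$.) Our starting point is the work of Haag, Lampart and Teufel \cite{HLT19}, which builds on \cite{HL} and covers general massive and hollow waveguides for $\sigma\in\{0,1\}$. In all these results the leading effective operator at the bottom of the spectrum is a scalar magnetic Schr\"odinger operator for the induced metric of $B$. Non-abelian gauge fields are known to arise from degenerate \emph{excited} transversal modes \cite{Mar,Mit,SJ,WT}.

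At the critical strength the transversal operator depends on the longitudinal momentum, and its ground state can be degenerate. Under the conditions of Definition~\ref{def:regular}, Theorem~\ref{thm:eff} approximates the resolvent of $H_\eps$ in norm by that of
\[
H_\eff=\eps^{-2}\lambda_0+\eps^{-1}Z+P_\eff ,
\]
acting on a vector bundle over $B$. Here $\lambda_0$ is a function, $Z$ is an endomorphism, and $P_\eff$ is a second-order elliptic system. The principal symbol of $P_\eff$ equals $|\xi|^2$ minus a sum of Hermitian squares, so the field can only make the particle heavier.

Our main result, Theorem~\ref{thm:univ}, says that this is essentially the only restriction. Every elliptic system that satisfies the strict form of this condition is the limit of $H_\eps-\eps^{-2}\lambda_*$, with a constant $\lambda_*$, for a family of Dirichlet domains in a \emph{uniform} field. The bundle, its rank and all lower-order terms are arbitrary. Any system with positive principal symbol satisfies the condition after multiplication by a small constant, or after shrinking $B$. Thus the Hodge Laplacian, the square of any Dirac operator and the Lam\'e operator of a closed manifold are all low-energy limits of one scalar equation with constant field. Only the domain and one component of the field have to be adapted.

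The phenomenon is already present in three dimensions. Let
\begin{equation}\label{eq:SL}
P=-\partial_x\,p(x)\,\partial_x-\I\bigl(q(x)\partial_x+\partial_x q(x)\bigr)+W(x)
\end{equation}
on $L^2(\RR,\CC^r)$, where $p,q,W$ are Hermitian matrices, bounded with all derivatives, and $c\le p\le1-c$ for some $c>0$. We construct a constant field $\cB$ on $\RR^3$ and tubes $\{(x,\eps y):y\in F_{x,\eps}\}$ with smooth connected cross-sections such that
\[
\bigl\|(H_\eps-\eps^{-2}\lambda_*+\kappa)^{-1}-J(P+\kappa)^{-1}J^*\bigr\|\le C\eps
\]
for large $\kappa$. The isometry $J$ attaches a transversal mode to each of the $r$ components.

Several ideas come from elsewhere. Operator-valued symbols are standard in adiabatic theory \cite{PST,BDT}. They are normally used for an isolated band of constant multiplicity, whereas our degenerate ground state splits as soon as the momentum varies. The formula for $P_\eff$ is an analogue of the effective mass equation of Luttinger and Kohn \cite{LK}, and its justification resembles threshold approximations in homogenisation \cite{BS}. A scalar effective mass for translation-invariant magnetic confinement appears in \cite{NRS}. Magnetic ground states of high multiplicity were constructed by Colin de Verdi\`ere and Torki \cite{CT} and by Erd\H{o}s \cite{Erd}. Our use of transversality follows Arnold and Colin de Verdi\`ere \cite{CdV}. The closest relatives of Theorem~\ref{thm:univ} that we know of are the description of all limits of elasticity functionals \cite{CS} and the approximation of all quantum graph vertex couplings \cite{EP}.

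The results have the following limits. Theorem~\ref{thm:eff} excludes a critical component of the field two-form tangent to $B$, which is no restriction for curves. The cross-sections in Theorem~\ref{thm:univ} are multiply connected, and their rescaled shapes contain corrections of order $\eps$ and $\eps^2$.

The paper is organised as follows. Section~\ref{sec:setting} brings $H_\eps$ into a normal form, from which Section~\ref{sec:eff} derives the effective Hamiltonian. In Section~\ref{sec:tunable} we construct cross-sections whose degenerate ground level can be split in any prescribed way by deforming the boundary. Section~\ref{sec:univ} uses them to prove universality, first for the principal symbol and then for the lower-order terms. Section~\ref{sec:tubes} specialises the results to tubes in $\RR^3$.

\section{Generalised Waveguides in Critical Fields}\label{sec:setting}

Let $c:B\to\RR^{b+f}$ be an embedding of a $b$-dimensional manifold with complete induced metric $g_B$ and normal bundle $\sN B$. Let $\pi:M\to B$ be a fibre bundle whose fibre $F$ is a compact manifold, possibly with boundary and corners. Given a smooth family $\varpi_\eps:M\to\sN B$, $0\le\eps\le\eps_0$, of fibrewise embeddings, set
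\[
\Psi_\eps=c\circ\pi+\eps\varpi_\eps,\qquad \cT^\eps=\Psi_\eps(M).
\]
The waveguide is \emph{massive} if $\dim F=f$. Let $\cA_\eps$ be a smooth family of real one-forms on $\RR^{b+f}$ and $\cB_\eps=\dd\cA_\eps$. We define $H_\eps$ by the form
\[
\int_{\cT^\eps}\bigl|(-\I\dd+\eps^{-2}\cA_\eps)\psi\bigr|^2,\qquad \psi\in W^{1,2}_0(\cT^\eps).
\]
The choice $\cA_\eps=\eps^{2-\sigma}\cA$ with $\sigma\in\{0,1\}$ gives the operators of \cite{HLT19}, except that we do not multiply energies by $\eps^2$.

If $B$ is not compact, we assume bounded geometry in the sense of \cite[Definition~2.2]{HLT19}, uniformly in $\eps$. ``Smooth'' then includes boundedness of all derivatives, also those in $\eps$, in a uniform atlas of trivialisations $O\times F$. We write $A[u]$ for the quadratic form of an operator $A$, and $c,C$ in estimates denote positive constants independent of $\eps$.

\subsection{The metric}
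Apply $\dd\Psi_\eps$ to $(\zeta,\eta)\in\sT O\times\sT F$. The component tangent to $B$ is $\zeta+\mathcal O(\eps)\zeta$, and the normal component is $\eps(\nabla^\perp_\zeta\varpi_\eps+\dd_y\varpi_\eps\,\eta)$. Splitting $\nabla^\perp_\zeta\varpi_\eps$ into parts tangent and orthogonal to the cross-section gives
\begin{equation}\label{eq:metric}
|\dd\Psi_\eps(\zeta,\eta)|^2=G_\eps(\zeta,\zeta)+\eps^2g_\eps(\eta+\Theta_\eps\zeta,\eta+\Theta_\eps\zeta).
\end{equation}
Here $G_\eps$, $g_\eps$ and $\Theta_\eps$ are smooth up to $\eps=0$, $G_0=g_B$, and $g_0$ is the metric of $\varpi_0(M_x)\subset\sN_xB$.

\subsection{The magnetic potential}
The homotopy formula along $t\mapsto c\circ\pi+t\varpi_\eps$, $0\le t\le\eps$, shows that, up to an exact form,
\begin{equation}\label{eq:potential}
\eps^{-2}\Psi_\eps^*\cA_\eps=\eps^{-2}\pi^*c^*\cA_\eps+\eps^{-1}Y+\alpha_\eps,
\qquad Y=\cB_0|_{c(x)}(\varpi_0,\dd c).
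\end{equation}
The one-form $\alpha_\eps$ is smooth up to $\eps=0$. On $M_x$, the form $\alpha_0$ is a potential for the constant field $\cB_0|_{c(x)}$. We fix any gauge of this type. Let $\sa_x$ be the Laplacian of $(M_x,g_0)$ with potential $\alpha_0$ and Dirichlet conditions. The \emph{transversal operator} at $\xi\in\sT^*_xB$ is
\begin{equation}\label{eq:h}
h(x,\xi)=\sa_x+|\xi+Y|^2 ,
\end{equation}
and $\lambda(x,\xi)$ denotes its lowest eigenvalue.

\begin{Definition}\label{def:regular}
The waveguide is \emph{regular of rank $r$} if $c^*\cB_0=0$ and there is a smooth one-form $\xi_0$ on $B$ such that, uniformly in $x$:
\begin{enumerate}
\item $\lambda_0(x):=\lambda(x,\xi_0(x))$ has multiplicity $r$ and is separated from the rest of the spectrum of $h(x,\xi_0(x))$;
\item $\lambda(x,\xi)\ge\lambda_0(x)+c\,|\xi-\xi_0(x)|^2$ for all $\xi$.
\end{enumerate}
\end{Definition}

Lemma~\ref{lem:regular} gives an explicit sufficient condition. For a regular waveguide put
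\[
\vartheta_\eps=\eps^{-2}c^*\cA_\eps-\eps^{-1}\xi_0,\qquad D_j=-\I\partial_{x^j}+(\vartheta_\eps)_j,\qquad Y^j=g_B^{jk}(Y+\xi_0)_k .
\]
Since $c^*\cB_0=0$, the two-form $\dd\vartheta_\eps$ and its derivatives are $\mathcal O(\eps^{-1})$.

\subsection{The induced operator}
Multiplication by the square root of the volume density identifies $L^2(\cT^\eps)$ with the $\eps$-independent space $\cH$ of square-integrable half-densities on $M$. Locally this is $L^2(O,\fh)$ with $\fh=L^2(F)$. Let $V=W^{1,2}_0(F)$, so that $V\subset\fh\subset V'$.

By \eqref{eq:metric} and \eqref{eq:potential}, $\eps$ times the horizontal covariant derivative equals $\eps D_j+(Y+\xi_0)_j$ plus $\eps$ times a first-order operator along $F$. Expanding the squares, we obtain
\begin{equation}\label{eq:normal}
\eps^2H_\eps=\sA(\eps)+\eps\bigl(D_j\sB^j(\eps)+\sB^j(\eps)^*D_j\bigr)+\eps^2D_i\sG^{ij}(\eps)D_j
\end{equation}
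in the sense of forms. The coefficients $\sA:V\to V'$, $\sB^j:V\to\fh$ and $\sG^{ij}:\fh\to\fh$ are bounded and smooth in $(x,\eps)$, with
\[
\sA(0)=h(x,\xi_0(x)),\qquad \sB^j(0)=Y^j,\qquad \sG^{ij}(0)=g_B^{ij}.
\]
Taylor expansion of the coefficients, with $D_j$ held fixed, gives
\begin{equation}\label{eq:expand}
H_\eps=\eps^{-2}H^{(0)}+\eps^{-1}H^{(1)}+H^{(2)}+\eps H^{(3)}_\eps ,
\end{equation}
where $H^{(0)}=\sA(0)$ and $H^{(1)}=\sA'(0)+D_jY^j+Y^jD_j$. These terms do not depend on the trivialisation. Indeed, one obtains them by replacing $\vartheta_\eps$ with a fixed one-form, expanding the resulting differential operator on $M$, and inserting $\vartheta_\eps$ afterwards.

We write $\norm{u}_V$ for the $L^2$-norm over $B$ of the $V$-norm of $u$. Such norms are summed over the atlas. The forms $H^{(2)}$ and $H^{(3)}_\eps$ are uniformly bounded with respect to $\norm{u}_1:=\norm{Du}+\norm{u}_V$.

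\section{Adiabatic Perturbation Theory}\label{sec:eff}

Consider a regular waveguide. Let $\cE\to B$ be the bundle of ground states of $H^{(0)}$, let $\Pi$ be the projection onto it, and let
\[
R=(H^{(0)}-\lambda_0)^{-1}\Pi^\perp:V'\to V .
\]
These objects are smooth in $x$ by perturbation theory \cite{Kato}. We write $Y(\xi)=\xi_jY^j$.

\begin{Lemma}\label{lem:symbol}
We have $\Pi Y^j\Pi=0$ and, on each fibre,
\begin{equation}\label{eq:coercive}
\bigl(h(x,\xi_0+\xi)-\lambda_0\bigr)[u]\ge c\bigl(|\xi|^2\norm{u}^2+\norm{\Pi^\perp u}_V^2\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The left-hand side equals $|\xi|^2\norm u^2+2Y(\xi)[u]+(H^{(0)}-\lambda_0)[\Pi^\perp u]$. For $u\in\cE_x$ it is non-negative for all $\xi$, so its linear part vanishes. Hence $|Y(\xi)[u]|\le C|\xi|\norm u\norm{\Pi^\perp u}$ for all $u$. By the spectral gap, the left-hand side is therefore at least $c\norm{\Pi^\perp u}_V^2-C|\xi|^2\norm u^2$. By regularity it is also at least $c|\xi|^2\norm u^2$. A convex combination of these bounds gives \eqref{eq:coercive}.
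\end{proof}

It follows that $Z:=\Pi H^{(1)}\Pi$ contains no derivatives. It is a smooth, $\eps$-independent endomorphism of $\cE$. On $L^2(B,\cE)$ we define
\begin{equation}\label{eq:Heff}
\begin{gathered}
P_\eff=\Pi H^{(2)}\Pi-\Pi H^{(1)}RH^{(1)}\Pi,\\
H_\eff=\eps^{-2}\lambda_0+\eps^{-1}Z+P_\eff .
\end{gathered}
\end{equation}
The operator $P_\eff$ is symmetric and of second order in the $D_j$, with smooth $\eps$-independent coefficients. Its principal symbol is
\begin{equation}\label{eq:peff}
p_\eff(\xi)=|\xi|^2-4\,\Pi Y(\xi)RY(\xi)\Pi .
\end{equation}
Equivalently, for $e\in\cE_x$,
\begin{equation}\label{eq:variational}
p_\eff(\xi)[e]=\min_{w\in V}\ \lim_{t\to0}\ t^{-2}\bigl(h(x,\xi_0+t\xi)-\lambda_0\bigr)[e+tw].
\end{equation}
Thus $p_\eff(\xi)\ge c|\xi|^2$, and $H_\eff$ is self-adjoint on the magnetic Sobolev space of order two.

We call the waveguide \emph{flat} if $\lambda_0$ is constant, $Z=0$, and $\dd\vartheta_\eps$ is bounded with its derivatives uniformly in $\eps$. Set $\kappa_*=1$ in the flat case and $\kappa_*=\eps^{-1}$ otherwise, and let $\Lambda_0=\inf\lambda_0$.

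\begin{Theorem}\label{thm:eff}
For every regular waveguide there are constants $K,C$ such that, for small $\eps$ and all $\kappa\ge K\kappa_*$,
\[
\bigl\|(H_\eps-\eps^{-2}\Lambda_0+\kappa)^{-1}-(H_\eff-\eps^{-2}\Lambda_0+\kappa)^{-1}\Pi\bigr\|\le C\,\eps\,\kappa^{-1/2}.
\]
Both inverted operators are bounded below by $\kappa/C$.
\end{Theorem}

The proof rests on two a priori estimates. Put
\[
\mu(x)=\eps^{-2}(\lambda_0(x)-\Lambda_0)+\kappa,\qquad T=P_\eff+\eps^{-1}Z+\mu,
\]
and $\norm u_\kappa^2=(H_\eps-\eps^{-2}\Lambda_0+\kappa)[u]$.

\begin{Lemma}\label{lem:apriori}
For large $K$, small $\eps$ and $\kappa\ge K\kappa_*$ we have $T\ge\kappa/C$ and
\begin{align}
\norm u_1^2+\eps^{-2}\norm{\Pi^\perp u}_V^2+\norm{\mu^{1/2}u}^2&\le C\norm u_\kappa^2,\label{eq:garding}\\
\norm{D^2v}+\norm{\mu^{1/2}Dv}+\norm{\mu v}&\le C\norm{Tv}.\label{eq:maximal}
\end{align}
\end{Lemma}

\begin{proof}
Cover $B$ with bounded overlap by balls of radius $\varrho\kappa_*^{-1/2}$, where $\varrho$ is a small constant, and take a subordinate partition $\sum\chi^2=1$. On a ball with centre $x_0$, the radial gauge gives $|\vartheta_\eps|\le C\kappa_*^{1/2}$ and $|\partial\vartheta_\eps|\le C\kappa_*$. We also have $\eps^{-1}|Z|\le C\kappa_*$. A non-negative function with bounded Hessian has a Lipschitz square root. Applied to $\lambda_0-\Lambda_0$, this gives
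\begin{equation}\label{eq:mu}
|\mu-\mu(x_0)|\le CK^{-1/2}\mu(x_0)\quad\text{on the ball.}
\end{equation}

Let $u$ be supported over one ball. We conjugate with the usual unitary intertwining $\Pi(x)$ and $\Pi(x_0)$ \cite[I.\S4.6]{Kato}. It differs from the identity by a smooth finite-rank operator $V'\to V$, so the shape of \eqref{eq:normal} is preserved. We may therefore assume that $\Pi$ is constant. Write $v=\Pi u$, $w=\Pi^\perp u$ and $N^2=\norm{\partial u}^2+\eps^{-2}\norm w_V^2$. Using $\Pi Y^j\Pi=0$ and integrating $\scp{D_jw}{Y^jv}$ by parts, we find that $(H_\eps-\eps^{-2}\lambda_0)[u]$ equals
\begin{equation}\label{eq:principal}
\scp{D_iu}{g_B^{ij}D_ju}+\Re\scp{4D_jv+2D_jw}{Y^jw/\eps}+(H^{(0)}-\lambda_0)[w/\eps]
\end{equation}
plus $\eps^{-1}Z[v]$, up to an error
\[
\mathcal O\bigl(\eps^{-1}\norm u_V\norm w_V+\norm u_V^2+\norm u_V\norm{Du}+\eps\norm{Du}^2\bigr).
\]
Here $\norm u_V\le C\norm u+\eps N$.

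The expression \eqref{eq:principal} is a bounded quadratic form in $(Du,w/\eps)$. Freeze its coefficients at $x_0$ and replace $D$ by $-\I\partial$. All terms discarded so far are then bounded by
\[
C(\varrho+\eps)N^2+C\kappa_*^{1/2}N\norm u+C\kappa_*\norm u^2 .
\]
By Plancherel's theorem and \eqref{eq:coercive}, the frozen form is
\[
\eps^{-2}\int\bigl(h(x_0,\xi_0+\eps k)-\lambda_0(x_0)\bigr)[\hat u(k)]\,\dd k\ge cN^2 .
\]
Fixing $\varrho$ small gives $(H_\eps-\eps^{-2}\lambda_0)[u]\ge cN^2-C\kappa_*\norm u^2$. We sum over the partition. The localisation error is at most $C\kappa_*\norm u^2$, and \eqref{eq:garding} follows for large $K$.

For a section $v$ supported in one ball, compare $T$ in a unitary frame with $T_0=p_\eff(x_0,-\I\partial)+\mu(x_0)$. The Fourier transform gives
\[
\norm{\partial^2v}+\mu(x_0)^{1/2}\norm{\partial v}+\mu(x_0)\norm v\le C\norm{T_0v}.
\]
By \eqref{eq:mu} and the bounds on $\vartheta_\eps$ and $Z$, the norm $\norm{(T-T_0)v}$ is at most $C(\varrho+K^{-1/2})$ times the left-hand side. This proves \eqref{eq:maximal} locally. For general $v$, the commutators $[T,\chi]v$ contribute $C_\varrho(\kappa_*^{1/2}\norm{Dv}+\kappa_*\norm v)$, which is absorbed for large $K$. The same comparison for quadratic forms gives $T\ge\kappa/C$.
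\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $\cR=(H_\eps-\eps^{-2}\Lambda_0+\kappa)^{-1}$. For $f\in L^2(B,\cE)$ set
\[
v=T^{-1}f,\qquad v_1=RH^{(1)}v,\qquad u=v-\eps v_1 .
\]
Locally, $v_1$ is a combination of the components of $v$ and $Dv$ with smooth $V$-valued coefficients. Hence \eqref{eq:maximal} gives
\[
\norm u_1+\norm{v_1}_1+\norm{\mu^{1/2}v_1}\le C\norm f .
\]
It also shows that $H^{(2)}v-H^{(1)}v_1$ is bounded by $C\norm f$ in $L^2(B,V')$. From \eqref{eq:expand} and \eqref{eq:Heff} we obtain
\[
\cR^{-1}u-f=\Pi^\perp\bigl(H^{(2)}v-H^{(1)}v_1\bigr)-\eps\mu v_1+\eps\bigl(H^{(3)}_\eps u-H^{(2)}v_1\bigr).
\]
By \eqref{eq:garding}, the pairing of each term on the right with a test function $\phi$ is at most $C\eps\norm f\norm\phi_\kappa$. Thus $\norm{u-\cR f}_\kappa\le C\eps\norm f$. Together with $\norm{v_1}\le C\kappa^{-1/2}\norm f$, this yields $\norm{v-\cR f}\le C\eps\kappa^{-1/2}\norm f$. Finally, \eqref{eq:garding} gives
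\[
\norm{\cR\Pi^\perp}=\norm{\Pi^\perp\cR}\le C\eps\norm{\cR^{1/2}}\le C\eps\kappa^{-1/2}.\qedhere
\]
\end{proof}

The min-max principle, applied to the two resolvents, now compares the eigenvalues with multiplicity.

\begin{Corollary}\label{cor:eig}
Let $B$ be closed, and let $\nu_0\le\nu_1\le\dots$ and $\nu_0^\eff\le\nu_1^\eff\le\dots$ be the eigenvalues of $H_\eps$ and $H_\eff$. If $K\kappa_*\le\kappa\le c\,\eps^{-2}$ and $\nu_j^\eff\le\eps^{-2}\Lambda_0+\kappa$, then $|\nu_j-\nu_j^\eff|\le C\eps\kappa^{3/2}$.
\end{Corollary}

\section{Tunable Cross-Sections}\label{sec:tunable}

On $\RR^N$, $N\ge2$, fix the potential $\alpha_*=y_2\,\dd y_1-y_1\,\dd y_2$ of a uniform field. For a bounded Lipschitz domain $F$, let $\sa_F$ be the corresponding Dirichlet Laplacian. Let $\cC$ be its ground state space, $\Pi_\cC$ the projection onto $\cC$, and $R_F$ the reduced resolvent. The \emph{compression} of an operator $A$ is $\Pi_\cC A\Pi_\cC$.

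If $\Phi$ is a diffeomorphism close to the identity, we transport $\sa_{\Phi(F)}$ to $L^2(F)$ by the unitary pull-back. For a smooth vector field $v$, let $\dot\sa(v)$ be the derivative at $s=0$ of the resulting form for $\Phi=\mathrm{id}+sv$.

\begin{Definition}
The domain $F$ is \emph{tunable of rank $n$} if $\dim\cC=n$ and the map $v\mapsto\Pi_\cC\dot\sa(v)\Pi_\cC$ is onto $\Herm(\cC)$. We then fix a linear right inverse $\beta\mapsto v_\beta$ and put $\Phi_\beta=\mathrm{id}+v_\beta$.
\end{Definition}

We need tunable domains on which the compressions of the coordinate functions are approximately prescribed. The next lemma allows us to change these compressions without lifting the degeneracy.

\begin{Lemma}\label{lem:restore}
Let $F$ be tunable of rank $n$, and let $v$ be a vector field with $\Pi_\cC\dot\sa(v)\Pi_\cC=0$. Then there is a smooth curve $\beta(s)=\mathcal O(s^2)$ such that $F_s=(\mathrm{id}+sv+v_{\beta(s)})(F)$ is tunable of rank $n$ for small $s$. If $\ell$ is a real linear function with zero compression on $F$, then its compression on $F_s$, in a smooth orthonormal frame, is
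\begin{equation}\label{eq:dipole}
s\,\Pi_\cC\bigl(\ell(v)-\dot\sa(v)R_F\,\ell-\ell\,R_F\,\dot\sa(v)\bigr)\Pi_\cC+\mathcal O(s^2).
\end{equation}
\end{Lemma}

\begin{proof}
Consider the operator for the deformation $\mathrm{id}+sv+v_\beta$ on its lowest $n$-dimensional spectral subspace. In a smooth orthonormal frame its matrix is $\min\operatorname{spec}\sa_F+\beta+\mathcal O(s^2+|\beta|^2)$. The implicit function theorem gives $\beta(s)$ for which this matrix is constant. Surjectivity persists for small $s$. Modulo $\cC$, a frame vector $\psi$ has derivative $-R_F\dot\sa(v)\psi$ at $s=0$. The function $\ell$ pulls back to $\ell+s\ell(v)+\mathcal O(s^2)$, which proves \eqref{eq:dipole}.
\end{proof}

\begin{Proposition}\label{prop:tunable}
Let $L_1,\dots,L_d$ be Hermitian $n\times n$ matrices and $\delta>0$. There are a tunable domain $F\subset\RR^{2+d}$, a unitary identification $\cC\cong\CC^n$, and real linear functions $\ell_1,\dots,\ell_d$ with
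\[
\norm{2\Pi_\cC\ell_i\Pi_\cC-L_i}<\delta,\qquad i=1,\dots,d .
\]
If $d=1$, $n=2r$ and $L_1$ has the eigenvalues $\pm1$, each with multiplicity $r$, then $F$ can instead be taken to be a smooth connected domain in $\RR^2$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a planar domain with an $n$-fold ground state.}
Let $k_a=2^a$ for $a=1,\dots,n$, and let $Q=2^{n+1}$. Modulo $Q$, the differences $k_a-k_b$ with $a\ne b$ are pairwise distinct and different from $0,\pm1$.

In polar coordinates $(\rho,\varphi)$, the operator acts on angular momentum $k$ as
\[
-\rho^{-1}\partial_\rho\rho\,\partial_\rho+(k-\rho^2)^2/\rho^2 .
\]
On the annulus $k_a<\rho^2<k_a+t_a$ with $0<t_a<\frac12$, the potential is pointwise smallest for $k=k_a$. So the ground state is simple and has angular momentum $k_a$. Its energy $e_a^0(t_a)$ has negative derivative, by Hadamard's formula, and tends to infinity as $t_a\to0$. Choose $t^0$ such that all these energies have a common value $e_*$. Let $F^0$ be the union of the corresponding disjoint annuli. We realise nearby values of $t$ by a smooth family of radial diffeomorphisms $\Xi_t$ with $\Xi_{t^0}=\mathrm{id}$.

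Join the annuli by $Q$ equally spaced radial channels of width $\tau$, with rounded junctions. This gives smooth connected domains $F^\tau\supset F^0$ that are invariant under rotation by $2\pi/Q$, with $|F^\tau\setminus F^0|\to0$. As $\tau\to0$, every weak $W^{1,2}$-limit of functions in $W_0^{1,2}(F^\tau)$ vanishes almost everywhere outside $F^0$, and so lies in $W^{1,2}_0(F^0)$. By Rellich's theorem, the resolvents on $\Xi_t(F^\tau)$ converge in norm, locally uniformly in $t$. The spectral subspaces converge in $W^{1,2}$, since their energies converge too.

For small $\tau$, the lowest $n$ eigenvalues $e_a^\tau(t)$ are therefore separated from the others. Their normalised eigenfunctions $\psi_a$ transform under the rotation group with the distinct characters $k_a$ modulo $Q$. Each $e_a^\tau$ is simple in its symmetry class, so the Feynman--Hellmann formula shows that $e^\tau\to e^0$ in $C^1$. By the inverse function theorem there are $t^\tau\to t^0$ with $e_a^\tau(t^\tau)=e_*$ for all $a$, and $\partial e^\tau/\partial t$ is invertible there. Put $F=\Xi_{t^\tau}(F^\tau)$.

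\emph{Step 2: $F$ is tunable.}
Hadamard's formula reads
\begin{equation}\label{eq:hadamard}
\scp{\psi_a}{\dot\sa(v)\psi_b}=-\int_{\partial F}(v\cdot\mathbf n)\,\overline{\partial_{\mathbf n}\psi_a}\,\partial_{\mathbf n}\psi_b .
\end{equation}
It thus suffices to show that the products $\overline{\partial_{\mathbf n}\psi_a}\,\partial_{\mathbf n}\psi_b$ are linearly independent. None of them vanishes identically: by unique continuation in the connected domain $F$, no $\partial_{\mathbf n}\psi_a$ vanishes on an arc. The products with $a\ne b$ have pairwise distinct non-trivial characters. Those with $a=b$ are invariant, and they are independent because $\partial e^\tau/\partial t$ is invertible.

Similarly, the functions $\overline{\psi_a}\psi_b$ are independent on $F$. The off-diagonal ones are non-zero by analyticity and are separated by their characters. The diagonal ones converge in $L^1$ to functions with disjoint supports. Consequently, every Hermitian matrix is the compression of a smooth real function.

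\emph{Step 3: the planar case.}
Let $v=g(\rho)\partial_{y_1}$, where $g=1$ near $r$ of the annuli and $g=-1$ near the other $r$. The functions $v\cdot\mathbf n$ and $y_1$ contain only the characters $\pm1$. Hence $\dot\sa(v)$ and $y_1$ have zero compression, and Lemma~\ref{lem:restore} applies with $\ell=y_1$.

As $\tau\to0$, the coefficient of $s$ in \eqref{eq:dipole} converges to its value for $F^0$. This holds because $\psi_a$ converges strongly and $R_Fy_1\psi_b$ weakly in $W^{1,2}$. On $F^0$ the deformation translates each annulus by $\pm s$, so that value is $\diag(1_r,-1_r)$. We take first $\tau$ and then $s>0$ small, and use $F_s$ with $\ell_1=y_1/(2s)$.

\emph{Step 4: the general case.}
By Step 2, there are smooth real functions $g_i$ with compressions $L_i$ on $F$. Let $\mathbb B$ be the unit ball in $\RR^d$, with coordinates $w$. The product $F\times\mathbb B$ is tunable by deformations of its first factor. For the shear $v=\sum_i g_i(y)\partial_{w_i}$ we have
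\[
\dot\sa(v)=\sum_i[g_i,\sa_F]\otimes\partial_{w_i}.
\]
Since $[g_i,\sa_F]$ has zero compression, this form vanishes on $\cC\otimes W_0^{1,2}(\mathbb B)$. That space contains the ground states and is invariant under $w_i$ and under the reduced resolvent. Also, $w_i$ has zero compression by symmetry. So \eqref{eq:dipole} for $\ell=w_i$ reduces to $sL_i+\mathcal O(s^2)$. Take $\ell_i=w_i/(2s)$ with small $s>0$.
\end{proof}

\section{Uniform Magnetic Fields: Universality}\label{sec:univ}

By an \emph{elliptic system} we mean a formally self-adjoint second-order differential operator $P$ with smooth coefficients on a Hermitian bundle $E\to B$, whose principal symbol satisfies $p(\xi)\ge c|\xi|^2$. We call $P$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
p(\xi)[e]=|\xi|^2|e|^2-\sD[\xi\otimes e]
\end{equation}
for a smooth endomorphism $\sD\ge0$ of $\sT^*B\otimes E$. It is \emph{strictly admissible} if one can take $\sD\ge c>0$.

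By \eqref{eq:peff}, every $P_\eff$ is admissible, with $\sD[\sum\dd x^j\otimes e_j]=4\norm{R^{1/2}\sum Y^je_j}^2$. If $P$ is admissible, then $tP$ is strictly admissible for all $0<t<1$. For an arbitrary elliptic system, $tP$ is strictly admissible for small $t>0$.

\begin{Theorem}\label{thm:univ}
Let $B\subset\RR^d$ be a closed submanifold, or let $B=\RR$. Let $P$ be a strictly admissible elliptic system on a Hermitian bundle $E\to B$, with $E=\RR\times\CC^r$ in the second case. Then there are
\begin{itemize}
\item a massive waveguide $\cT^\eps$ around $B$, lying in $\RR^{2d+2}$ in the first case and in $\RR^3$ in the second,
\item a constant two-form $\cB$, a number $\lambda_*$, and an isometry $J:L^2(B,E)\to\cH$ that acts fibrewise,
\end{itemize}
such that the Dirichlet Laplacian $H_\eps$ on $\cT^\eps$ with field $\eps^{-2}\cB$ satisfies
\[
\bigl\|(H_\eps-\eps^{-2}\lambda_*+\kappa)^{-1}-J(P+\kappa)^{-1}J^*\bigr\|\le C\eps
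\]
for all large $\kappa$ and small $\eps$. For closed $B$, the $j$-th eigenvalue of $H_\eps-\eps^{-2}\lambda_*$ converges to that of $P$, with error $\mathcal O(\eps)$, for each $j$.
\end{Theorem}

By Theorem~\ref{thm:eff}, it suffices to construct a flat regular waveguide with $\lambda_0=\lambda_*$ and $\vartheta_\eps=0$, together with a unitary bundle map $J:E\to\cE$ such that $J^*P_\eff J=P$. This occupies the next four subsections. All estimates are uniform in $x$, and for $B=\RR$ we put $d=1$.

\subsection{A matrix model}
Embed $E$ isometrically into a trivial bundle $B\times\CC^k$, with $k=r$ if $B=\RR$. Identify $\sT_x^*B$ with a subspace of $\RR^d$. On $\cC=\CC^k\oplus(\RR^d\otimes\CC^k)$ define Hermitian matrices $L_0(\xi)$, linear in $\xi\in\RR^d$, by
\[
L_0(\xi)e=\xi\otimes e,\qquad L_0(\xi)(\eta\otimes e)=(\xi\cdot\eta)\,e .
\]
Let $E'_x$ be the orthogonal complement of $E_x$ in $\cC$. Define $\Gamma_0(x)$ to be $0$ on $E_x$, to be $\sD^{-1}$ on $\sT^*_xB\otimes E_x$, and to be $1$ on the orthogonal complement of these two spaces.

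For $\xi\in\sT^*_xB$, the matrix $|\xi|^2+L_0(\xi)+\Gamma_0$ preserves $E_x\oplus(\sT_x^*B\otimes E_x)$. On a vector $e+z$ of this space its form is
\[
|\xi|^2(|e|^2+|z|^2)+2\Re\scp{z}{\xi\otimes e}+\sD^{-1}[z]\ge p(\xi)[e]+|\xi|^2|z|^2 ,
\]
by \eqref{eq:admissible}. On the complement it is at least $|\xi|^2-|\xi|+1\ge\frac34|\xi|^2$. The argument of Lemma~\ref{lem:symbol} now gives
\begin{equation}\label{eq:model}
|\xi|^2+L_0(\xi)+\Gamma_0\ge c\,\bigl(|\xi|^2+\Pi_{E'}\bigr).
\end{equation}

\subsection{The waveguide}
Apply Proposition~\ref{prop:tunable} to the coefficients of $L_0$, with a small $\delta$ to be fixed. We obtain $F\subset\RR^N$ and linear functions $\ell=(\ell_1,\dots,\ell_d)$. Here $N=d+2$ for closed $B$, and $N=2$ for $B=\RR$. On $\RR^d\times\RR^N\ni(X,y)$ take the potential
\[
\cA=\alpha_*+m\sum_i\ell_i(y)\,\dd X_i ,
\]
where $m>0$ will be chosen small after $\delta$. The field $\cB=\dd\cA$ is constant, and $c^*\cA=0$.

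Let $M$ be the product of $\overline F$ with the closed unit ball bundle of the normal bundle of $B$ in $\RR^d$. The ball factor is absent for $B=\RR$. Put
\begin{equation}\label{eq:shape}
\varpi_\eps(\nu,y)=\bigl(\nu,\Phi_{\hat\beta(x)}(y)\bigr),\qquad \hat\beta=\beta_0+\eps\beta_1+\eps^2\beta_2,
\end{equation}
with smooth functions $\beta_j:B\to\Herm(\cC)$. The pull-back of $\cA$ already has the form \eqref{eq:potential}. With $\beta=\beta_0(x)$ and $\ell_\beta=\ell\circ\Phi_\beta$, the transversal operator is
\begin{equation}\label{eq:hm}
h(x,\xi)=\sa_{\Phi_\beta(F)}+|\xi-\I\nabla_\nu+m\ell_\beta|^2 .
\end{equation}
Let $\lambda_*$ be its ground energy at $\xi=0$, $m=0$, $\beta=0$. We identify the corresponding eigenspace with $\cC$, using the radial ground state of the ball.

For $|\xi|\le1$ and small $m,\beta$, the operator $h-\lambda_*$ is uniformly positive on $\cC^\perp$. Let $S(\xi)\in\Herm(\cC)$ be its Schur complement. Thus there is a map $\cG(\xi):\cC\to\cC^\perp$ with
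\begin{equation}\label{eq:schur}
(h-\lambda_*)[e+w]=S(\xi)[e]+(h-\lambda_*)[w-\cG(\xi)e],\qquad e\in\cC,\ w\in\cC^\perp .
\end{equation}
The off-diagonal blocks of $h$ are $\mathcal O(m+|\beta|)$. The term containing $m\ell_\beta\cdot\nabla_\nu$ has zero compression. By the choice of $\Phi_\beta$, it follows that $S(0)=\beta+\mathcal O(m^2+|\beta|^2)$.

Hence, for $\Gamma$ in a bounded subset of $\Herm(\cC)$, the equation $S(0)=m^2\Gamma$ has a solution $\beta=m^2\tilde\beta(x,m,\Gamma)$, with $\tilde\beta$ smooth up to $m=0$. For this $\beta$, the off-diagonal blocks and $\cG$ are $m$ times smooth functions. Therefore
\begin{equation}\label{eq:S}
S(\xi)=|\xi|^2+mL(\xi)+m^2\Gamma+m^2S_2(\xi).
\end{equation}
Here $L(\xi)=2\Pi_\cC(\xi\cdot\ell)\Pi_\cC+\mathcal O(m|\xi|)$ is linear in $\xi$, and $S_2(\xi)=\mathcal O(|\xi|^2)$. Both are smooth in $(x,\xi,m,\Gamma)$. Let $s_2(\xi)$ be the quadratic Taylor term of $S_2$.

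\subsection{The principal symbol}
We look for $\Gamma$ of the form
\[
\Gamma=U(0\oplus\Gamma')U^*,\qquad U=\exp(\phi-\phi^*),
\]
where $\phi:E_x\to E_x'$ is small and $\Gamma'$ is close to $\Gamma_0|_{E'}$. For a matrix $A$ write $A^U=U^*AU$, and indicate its blocks by subscripts. Let
\[
K(\xi)=L^U(\xi)_{E'E},\qquad \iota=(1+\cG(0))U|_E,\qquad \omega=(\iota^*\iota)^{1/2}=1+\mathcal O(m^2).
\]
We impose, for all $\xi\in\sT_x^*B$, the equations
\begin{align}
L^U(\xi)_{EE}&=0,\label{eq:cond1}\\
|\xi|^2+m^2s_2^U(\xi)_{EE}-K(\xi)^*\,\Gamma'^{-1}K(\xi)&=\omega\,p(\xi)\,\omega .\label{eq:cond2}
\end{align}

For $L=L_0$ and $m=0$, they are solved by $\phi=0$ and $\Gamma'=\Gamma_0|_{E'}$. In that case $K(\xi)e=K_0(\xi)e:=\xi\otimes e$. The linearisation of \eqref{eq:cond1} at this solution involves only $\phi$, and it is
\begin{equation}\label{eq:onto}
\phi\longmapsto K_0(\xi)^*\phi+\phi^*K_0(\xi).
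\end{equation}
This map is onto the $\Herm(E_x)$-valued linear functions of $\xi$. Indeed, in an orthonormal basis $(\theta_i)$ of $\sT_x^*B$, the function $\sum\xi_i\tau_i$ is the image of $\phi e=\frac12\sum\theta_i\otimes\tau_ie$. The derivative of the left-hand side of \eqref{eq:cond2} with respect to $\Gamma'^{-1}$ is $A\mapsto-K_0(\xi)^*AK_0(\xi)$. It is onto the $\Herm(E_x)$-valued quadratic forms. So the full linearisation is onto, with a smooth bounded right inverse.

If we take first $\delta$ and then $m$ small, the actual equations are $C^1$-close to these model equations. The implicit function theorem, applied on the range of the right inverse, gives a solution $(\phi,\Gamma')$ close to $(0,\Gamma_0|_{E'})$. It is smooth in $x$ and $m$. This defines $\beta_0$.

We next verify regularity with $\xi_0=0$. By \eqref{eq:cond1}, the difference between
\[
\mathsf q(\eta)=|\eta|^2+L^U(\eta)+(0\oplus\Gamma')
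\]
and the model matrix has zero $EE$-block. It is therefore bounded by a small multiple of $|\eta|^2+\Pi_{E'}$, and $\mathsf q$ also satisfies \eqref{eq:model}. For $|\xi|\le1$ and small $m$, formula \eqref{eq:S} gives
\[
S^U(\xi)=m^2\mathsf q(\xi/m)+\mathcal O(m^2|\xi|^2)\ge c\,\bigl(|\xi|^2+m^2\Pi_{E'}\bigr).
\]
By \eqref{eq:schur}, we get $h(x,\xi)-\lambda_*\ge c|\xi|^2$ for $|\xi|\le1$. Moreover, the kernel of $h(x,0)-\lambda_*$ is exactly $\iota E_x$, with a gap of order $m^2$ above it. For $|\xi|\ge1$, we have $h(x,\xi)-\lambda_*\ge|\xi|^2-Cm|\xi|\ge\frac12|\xi|^2$.

Thus the waveguide is regular, with $\lambda_0=\lambda_*$ and $\vartheta_\eps=0$, and $J=\iota\,\omega^{-1}:E\to\cE$ is unitary. To compute the symbol, insert \eqref{eq:schur} and \eqref{eq:S} into \eqref{eq:variational}. Minimising over the $\cC^\perp$-component removes the last term of \eqref{eq:schur}. What remains is
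\[
p_\eff(\xi)[\iota e]=|\xi|^2|e|^2+m^2s_2^U(\xi)[e]+\min_{z\in E'_x}\bigl(2m\Re\scp{z}{K(\xi)e}+m^2\Gamma'[z]\bigr).
\]
The minimum equals $-\Gamma'^{-1}[K(\xi)e]$. So \eqref{eq:cond2} says precisely that $J^*p_\eff J=p$.

\subsection{The lower-order terms}
The functions $\beta_1,\beta_2$ in \eqref{eq:shape} affect none of the above. The coefficients in \eqref{eq:normal} are smooth functions of $(x,\eps,\hat\beta,\eps\,\dd\hat\beta)$. Let $\sW(\gamma)$ be the derivative of $h(x,0)$ with respect to $\beta$ at $\beta_0(x)$, in the direction $\gamma$. As $m\to0$, its compression to $\cC$ tends to $\gamma$.

The correction $\beta_1$ adds $\sW(\beta_1)$ to $H^{(1)}$. To $H^{(2)}$ it adds fibrewise terms and a first-order term. The symbol of the latter comes from the $\beta$-dependence of $2m\,\xi\cdot\ell_\beta$, so it is linear in $\beta_1$ and of order $m$. By \eqref{eq:Heff}, $Z$ changes by $\Pi\sW(\beta_1)\Pi$, while $P_\eff$ changes by a first-order operator with symbol
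\[
\tau(\xi)=-2m\bigl(\Pi(\xi\cdot\ell_{\beta_0})R\,\sW(\beta_1)\Pi+\text{adjoint}\bigr)+\mathcal O(m|\xi||\beta_1|).
\]
Both changes are linear in the value $\beta_1(x)$.

Let $R_\perp$ be the inverse of the $\cC^\perp$-block of $h(x,0)-\lambda_*$. By \eqref{eq:schur},
\[
R=\Pi^\perp\Bigl(m^{-2}(1+\cG(0))\,U(0\oplus\Gamma'^{-1})U^*\,(1+\cG(0))^*+R_\perp\Bigr)\Pi^\perp .
\]
Hence, as $m\to0$, the linear map $\beta_1\mapsto\bigl(J^*\sW(\beta_1)J,\ m\,J^*\tau J\bigr)$ converges to
\[
\beta_1\longmapsto\Bigl((\beta_1^U)_{EE},\ -K(\xi)^*\Gamma'^{-1}(\beta_1^U)_{E'E}-\text{adjoint}\Bigr).
\]
The two blocks of $\beta_1^U$ can be chosen independently, and $K$ is close to $K_0$. By \eqref{eq:onto}, this limit is onto. We fix $m>0$ so small that the actual map is onto as well, with a smooth right inverse.

The operator $J^*P_\eff J-P$ is symmetric and of order at most one, so its first-order symbol is Hermitian. We can therefore choose $\beta_1$ such that both this symbol and $Z$ vanish. What is left is a smooth Hermitian endomorphism of $E$.

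Finally, $\beta_2$ leaves $H^{(1)}$ unchanged and adds only $\sW(\beta_2)$ to $H^{(2)}$. Since $\gamma\mapsto J^*\sW(\gamma)J$ is onto, we can choose $\beta_2$ to cancel this endomorphism. The waveguide is now flat and $J^*P_\eff J=P$. This proves Theorem~\ref{thm:univ}.\qed

\subsection{Operators of higher order}
The ambient dimension in Theorem~\ref{thm:univ} does not depend on the rank of $E$. If we allow sequences of shapes and uniform fields, we can also drop the order and the locality of the operator.

\begin{Corollary}
Let $B\subset\RR^d$ be closed, and let $A$ be any self-adjoint operator on $L^2(B,E)$ that is bounded below and has compact resolvent. There are Dirichlet Laplacians $H_j$ with uniform fields on waveguides in $\RR^{2d+2}$ shrinking to $B$, numbers $t_j>0$ and $\lambda_j$, and fibrewise isometries $J_j$, such that
\[
\bigl\|(t_j(H_j-\lambda_j)+\I)^{-1}-J_j(A+\I)^{-1}J_j^*\bigr\|\to0 .
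\]
\end{Corollary}

\begin{proof}
We may assume $A\ge1$. Then $(A+1)^{-1}$ is a norm limit of operators $\cR_0=\sum_{a=1}^k(\mu_a+1)^{-1}\scp{f_a}{\cdot}f_a$, with smooth orthonormal sections $f_a$ and $\mu_a\ge1$. Fix a connection on $E$. For a section $(u,\delta^{1/2}z)$ of $E\oplus\CC^k$, consider the form
\[
\delta\norm{\nabla u}^2+\delta^{-1}\norm{\dd z}^2+\delta^{-1}\Bigl\|u-\sum_a z_af_a\Bigr\|^2+\frac1{\operatorname{vol}B}\sum_a\mu_a\norm{z_a}^2 .
\]
It defines an elliptic system $P_\delta$.

Let $\delta\to0$, and solve $(P_\delta+1)(u,\delta^{1/2}z)=g_\delta$, where $g_\delta$ converges weakly to some $g$. The energies are bounded. Along a subsequence, $z$ thus tends to a constant vector $z^0$, and the solutions tend strongly to $(\sum z_a^0f_a,0)$. Testing the equation with constant $z'$ and $u'=\sum z_a'f_a$ gives $(\mu_a+1)z_a^0=\scp{f_a}{g}$. Since $g_\delta$ was an arbitrary weakly convergent family, $(P_\delta+1)^{-1}\to\cR_0\oplus0$ in norm. Now apply Theorem~\ref{thm:univ} to small multiples of $P_\delta$ and take a diagonal sequence.
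\end{proof}

\section{Application to Quantum Tubes}\label{sec:tubes}

Let $B$ be a curve in $\RR^3$, parametrised by arc length. The condition $c^*\cB_0=0$ holds automatically. The component $\cB^\parallel$ of the field along the curve enters \eqref{eq:h} through $\sa_x$. The perpendicular component $\cB^\perp$ enters through $Y$, which is a linear function on the normal plane with slope $|\cB^\perp|$.

\subsection{A simple transversal ground state}
The following criterion applies to massive and hollow tubes. Its proof works for any base with $c^*\cB_0=0$.

\begin{Lemma}\label{lem:regular}
Suppose that, for all $x$, the ground state of $\sa_x$ is simple with gap at least $\gamma>0$, and $|Y|\le\eta:=\sqrt\gamma/6$. Then the waveguide is regular of rank one.
\end{Lemma}

\begin{proof}
For $|\xi|\le4\eta$, the operator $h(x,\xi)-|\xi|^2$ differs from $\sa_x$ by at most $9\eta^2=\gamma/4$ in norm. Its gap is thus at least $\gamma/2$. By second-order perturbation theory, the Hessian of $\lambda(x,\cdot)$ is at least $2-16\eta^2/\gamma\ge1$ on this set. For $|\xi|\ge4\eta$ we have
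\[
\lambda(x,\xi)-\lambda(x,0)\ge(|\xi|-\eta)^2-\eta^2\ge\tfrac12|\xi|^2 .
\]
So there is a unique minimiser $\xi_0(x)$, and the quadratic lower bound holds. The implicit function theorem shows that $\xi_0$ is smooth.
\end{proof}

In particular, every closed tube with connected cross-section is regular whenever $|\cB_0|$ is below a positive constant. In rank one, $p_\eff(\xi)=a(x)\xi^2$ with
\[
a(x)=\tfrac12\partial_\xi^2\lambda(x,\xi_0(x))\le1 .
\]
For a massive tube, \eqref{eq:peff} shows that $a(x)<1$ wherever $\cB^\perp\ne0$. The effective Hamiltonian is then no longer obtained from the non-magnetic one by minimal coupling and adding potentials.

\begin{Corollary}
Consider a closed regular tube of rank one, and suppose that $\lambda_0$ attains its minimum only at $x_0$, with $\lambda_0''(x_0)>0$. Then, for each $j\ge0$,
\[
\nu_j=\eps^{-2}\Lambda_0+\eps^{-1}\Bigl(Z(x_0)+(2j+1)\sqrt{\tfrac12a(x_0)\lambda_0''(x_0)}\Bigr)+o(\eps^{-1}).
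\]
\end{Corollary}

\begin{proof}
Corollary~\ref{cor:eig}, with $\kappa$ of order $\eps^{-1}$, gives $\nu_j=\nu_j^\eff+\mathcal O(\eps^{-1/2})$. Near $x_0$, the vector potential and the first-order term of the scalar operator $H_\eff$ can be gauged away. The formula is then the harmonic approximation \cite{Simon} for $H_\eff$.
\end{proof}

\subsection{Degenerate transversal ground states}
On a curve, admissibility means $0<p\le1$ for the leading coefficient $p$. Theorems~\ref{thm:eff} and~\ref{thm:univ} therefore match up to the endpoint of this inequality. Every flat regular tube around the straight line has a limit of the form \eqref{eq:SL} with $c\le p\le1$. Conversely, every operator \eqref{eq:SL} with $c\le p\le1-c$, of any size $r$, is the limit of such a tube in a uniform field on $\RR^3$.

\begin{Remark}
If $\cB_0=0$, as is the case for $\sigma\in\{0,1\}$, and the cross-section is connected, then $r=1$, $Y=0$ and $p_\eff(\xi)=|\xi|^2$. At the bottom of the spectrum, both the internal degrees of freedom and the change of mass are thus effects of the critical field.
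\end{Remark}

\end{document}
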